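\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\cross}{\operatorname{cr}}

\title{The mighty Erd\H{o}s--Hajnal property for $t$-intersecting curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\B$ and $\G$ be two $t$-intersecting families of curves in the plane whose union is in general position. We prove that there are subfamilies $\B'\subseteq\B$ and $\G'\subseteq\G$ with
\[
|\B'|\ge 2^{-O(t)}|\B|\qquad\text{and}\qquad|\G'|\ge 2^{-O(t)}|\G|
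\]
such that the pairs in $\B'\times\G'$ either all intersect or are all disjoint. This proves a conjecture of Kor\'andi, Pach, and Tomon, with no restriction on how often a curve of $\B$ crosses a curve of $\G$. The exponential dependence on $t$ is necessary. Suk and Zhou recently proved a version of the conjecture for the parity of the number of crossings. We show that the best constant in their theorem is $\Theta(t^{-2})$.
\end{abstract}

\section{Introduction}

By a \emph{curve} we mean a simple arc in the plane. A finite family of curves is in \emph{general position} if any two members have finitely many common points, each of these is a proper crossing interior to both, and no point lies on three members. The family is \emph{$t$-intersecting} if no two members have more than $t$ common points. The members of a $1$-intersecting family are called \emph{pseudo-segments}.

Throughout, $t\ge1$ is an integer, $\B$ is a family of blue curves, $\G$ is a family of green curves, and $\B\cup\G$ is in general position. For $\B'\subseteq\B$ and $\G'\subseteq\G$, the pair $(\B',\G')$ is \emph{complete} if each curve of $\B'$ meets each curve of $\G'$, and \emph{anticomplete} if no curve of $\B'$ meets a curve of $\G'$. It is \emph{$\varepsilon$-large} if
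\[
|\B'|\ge\varepsilon|\B|\qquad\text{and}\qquad|\G'|\ge\varepsilon|\G|.
\]

Intersection graphs of curves, or \emph{string graphs}, have unusually good Ramsey properties. Tomon~\cite{Tomon} proved that they contain cliques or independent sets of polynomial size. They need not contain two linear-size vertex sets joined by all possible edges or by none~\cite{Fox,PT}, but Fox, Pach, and T\'oth~\cite{FPT} showed that such sets do exist when the curves are $t$-intersecting. The \emph{mighty Erd\H{o}s--Hajnal property} asks for more: the two sets should be found inside any two prescribed disjoint vertex sets, and should make up a constant fraction of each. Kor\'andi, Pach, and Tomon conjectured that $t$-intersecting curves have this property as well.

\begin{conjecture}[Kor\'andi--Pach--Tomon~\cite{KPT}]\label{conj}
For every $t$ there is $\varepsilon>0$ such that, whenever $\B\cup\G$ is $t$-intersecting, some $\varepsilon$-large pair is complete or anticomplete.
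\end{conjecture}

The statement was known for segments by a theorem of Pach and Solymosi~\cite{PS}, and a partial result for graphs of functions on a common interval was obtained in~\cite{KPT}. Fox, Pach, and Suk~\cite{FPS} settled the case $t=1$. Hunter, Milojevi\'c, Sudakov, and Tomon~\cite{HMST} found a linear-size complete pair for every $t$, provided that a positive fraction of the blue--green pairs intersect. Most recently, Suk and Zhou proved the following parity version.

\begin{theorem}[Suk--Zhou~\cite{SZ}]\label{thm:SZ}
For every $t$ there is $\varepsilon>0$ such that, whenever $\B\cup\G$ is $t$-intersecting, the parity of the number of crossings is constant on $\B'\times\G'$ for some $\varepsilon$-large pair $(\B',\G')$.
\end{theorem}

When $t\ge2$, parity does not distinguish disjoint curves from curves that cross twice. Our main result makes this distinction and proves Conjecture~\ref{conj}. It needs no bound on the number of crossings between curves of different colors.

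\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that if $\B$ and $\G$ are each $t$-intersecting, then some $2^{-Ct}$-large pair is complete or anticomplete.
\end{theorem}

Theorem~\ref{thm:main} follows at once from the next two results, applying the second with $\delta=2^{-C_1t}$.

\begin{theorem}\label{thm:sparse}
There is an absolute constant $C_1$ such that if $\B$ and $\G$ are each $t$-intersecting and at most $2^{-C_1t}|\B||\G|$ blue--green pairs intersect, then some $2^{-C_1t}$-large pair is anticomplete.
\end{theorem}

\begin{theorem}\label{thm:dense}
There is an absolute constant $C_2$ such that if $\B$ and $\G$ are each $t$-intersecting and at least $\delta|\B||\G|$ blue--green pairs intersect, where $0<\delta\le1$, then some $(\delta2^{-t})^{C_2}$-large pair is complete.
\end{theorem}

Theorem~\ref{thm:dense} is a quantitative form of the theorem of Hunter, Milojevi\'c, Sudakov, and Tomon. It is essential for our purposes that the exponent of $\delta$ does not depend on $t$.

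For parity alone, a polynomial bound holds. Running the argument of Suk and Zhou with a cutting lemma gives the following. The case $\delta=1/2$ is Theorem~\ref{thm:SZ} with $\varepsilon=\Omega(t^{-2})$.

\begin{theorem}\label{thm:parity}
Suppose that $\B\cup\G$ is $t$-intersecting and that at least $\delta|\B||\G|$ blue--green pairs cross an odd number of times. Then there is an $\Omega(\delta^5/t^2)$-large pair $(\B',\G')$ such that all pairs in $\B'\times\G'$ cross an odd number of times. The same holds with ``even'' in place of ``odd''.
\end{theorem}

Both the exponential bound and the quadratic bound are best possible.

\begin{theorem}\label{thm:sharp}
For every $t$, each of the following holds for some nonempty $\B$ and $\G$ such that $\B\cup\G$ is $t$-intersecting.
\begin{enumerate}
\item If an $\varepsilon$-large pair is complete or anticomplete, then $\varepsilon\le2^{-\lfloor t/2\rfloor}$.
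\item If the parity of the number of crossings is constant on an $\varepsilon$-large pair, then $\varepsilon=O(t^{-2})$.
\end{enumerate}
\end{theorem}

Applying Theorem~\ref{thm:main} and then Theorem~\ref{thm:parity} gives a common strengthening of Conjecture~\ref{conj} and Theorem~\ref{thm:SZ}.

\begin{corollary}\label{cor:three}
If $\B\cup\G$ is $t$-intersecting, then there is a $2^{-O(t)}$-large pair $(\B',\G')$ such that the numbers of crossings of the pairs in $\B'\times\G'$ are all zero, all odd, or all even and positive.
\end{corollary}

Fox, Pach, and Suk~\cite[Theorem~2.2]{FPS} showed that the mighty Erd\H{o}s--Hajnal property is equivalent to a homogeneous regularity lemma. Their structure theorem for pseudo-segments therefore extends to all $t$.

\begin{corollary}
Given $t$ and $\varepsilon>0$, there is $K$ such that every $t$-intersecting family in general position can be divided into $K$ parts, with sizes differing by at most one, so that at most $\varepsilon K^2$ pairs of parts are neither complete nor anticomplete.
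\end{corollary}

Here is the idea of the proof. For graphs of functions, as in~\cite{KPT}, the blue--green crossings are ordered from left to right, and two curves of one color that alternate many times in this order are forced to cross many times. General curves come with no such order. We first attach each color class to its own disc, a step inspired by~\cite{SZ}, and then use crossing parities to define a tournament on blue--green crossing points. On suitable quadruples this tournament behaves like a circular order. This is enough to run a binary search, in which the number of branchings is bounded in terms of the number of crossings between two curves of the same color.

Section~\ref{sec:cut} contains the cutting lemma, and Section~\ref{sec:parity} applies it to parity. The tournament is introduced in Section~\ref{sec:tour}. Theorems~\ref{thm:sparse}, \ref{thm:dense}, and~\ref{thm:sharp} are proved in Sections~\ref{sec:sparse}, \ref{sec:dense}, and~\ref{sec:sharp}, respectively.

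\medskip
\noindent\textbf{Conventions.}
We work on the sphere. Since an arrangement is a plane graph, we may assume that all curves are polygonal, and we draw all auxiliary paths in general position. We write $\cross(\alpha,\alpha')$ for the number of crossings between $\alpha$ and $\alpha'$, and $\equiv$ for congruence modulo $2$. We often use the fact that two closed curves cross an even number of times. All implicit constants are absolute.

In proving Theorems~\ref{thm:sparse}--\ref{thm:parity}, we may assume that $|\B|=|\G|=n$, with $n$ as large as we wish in terms of $t$ and $\delta$. Indeed, for a large integer $m$, replace each blue curve by $m|\G|$ disjoint parallel copies and each green curve by $m|\B|$ disjoint parallel copies. Copies of different curves cross as often as the originals, and an $\varepsilon$ fraction of the copies of one color comes from at least an $\varepsilon$ fraction of the originals. In every lemma, $n$ is assumed to be sufficiently large in terms of the other numerical parameters.

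\section{A cutting lemma for curves}\label{sec:cut}

Suk and Zhou~\cite{SZ} used planar $r$-divisions to find regions met by few curves, and a cutting lemma for general curves was recently obtained in~\cite{Div}. We claim no novelty for the version below. For completeness, we derive it from Miller's theorem by the two-stage method of Frederickson~\cite{Fre}. A \emph{domain} is a connected open set.

\begin{theorem}[Miller~\cite{Miller}]\label{thm:miller}
Every $N$-vertex plane triangulation with nonnegative vertex weights has a simple cycle of length $O(\sqrt N)$ with at most two thirds of the total weight strictly on either side.
\end{theorem}

\begin{lemma}\label{lem:cut}
Let $0<\eta\le1$. Consider at most $n$ arcs or closed curves in general position, possibly self-crossing, with at most $tn^2$ crossing points in total. Then any finite point set $P$ can be covered by $O(t/\eta^2)$ pairwise disjoint domains, each of which meets at most $\eta n$ of the curves.
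\end{lemma}

\begin{proof}
Let $\Delta$ be the complement of finitely many disjoint closed discs. Let $x$ be the number of crossing points in $\Delta$, and let $y$ be the number of \emph{pieces} in $\Delta$, that is, maximal portions of the curves inside $\Delta$. We first show that, for an absolute constant $c\ge1$, we can split $\Delta$ into two domains of the same kind whose parameters satisfy
\[
x_1+x_2=x,\qquad y\le y_1+y_2\le y+c\sqrt{x+y},
\]
and, at our choice, either
\[
\max\{x_1,x_2\}\le\tfrac23x+c\sqrt{x+y}
\qquad\text{or}\qquad
\max\{y_1,y_2\}\le\tfrac23y+c\sqrt{x+y}.
\]
Shrink each complementary disc to a point. The pieces now form a plane graph with $O(x+y)$ vertices. Subdivide its edges to make it simple, and triangulate it. Give weight $1$ either to each crossing point or to one subdivision vertex of each piece, and apply Theorem~\ref{thm:miller}. Perturb the resulting cycle, keeping it fixed at the shrunken discs that are its vertices, so that elsewhere it avoids $P$, all vertices, and all shrunken discs, and crosses the pieces properly. Apart from the shrunken discs, every vertex had degree at most $4$ before triangulating, so $O(\sqrt{x+y})$ crossings suffice. Each side of the cycle remains connected when finitely many points are removed. The two sides therefore give the required domains.

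Put $s=\eta n/(100c)$ and start with the whole sphere. The estimates below show inductively that the total number of pieces is always $O(tn^2/s)$. In particular, $y\le s^2$ at every split, since $n$ is large.

In the first stage, we split any domain with $x>s^2$, balancing $x$. Each part receives between $x/4$ and $3x/4$ crossing points, so this stage ends with $O(tn^2/s^2)$ domains. For each $j\ge0$, the domains that are split with $(4/3)^js^2<x\le(4/3)^{j+1}s^2$ are pairwise disjoint. Hence the total number of pieces after this stage is
\[
Y\le n+\sum_{j\ge0}\frac{tn^2}{(4/3)^js^2}\cdot O\bigl((4/3)^{j/2}s\bigr)=O(tn^2/s).
\]

In the second stage, we split any domain with $y>100cs=\eta n$, balancing $y$. A split adds at most $2cs$ pieces, and each part has at least $y/3-2cs\ge31cs$ pieces. After $m$ such splits, at least $m$ of the current domains were created in this stage, so $31csm\le Y+2csm$. Thus $m=O(tn^2/s^2)=O(t/\eta^2)$.
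\end{proof}

\section{Crossing parities}\label{sec:parity}

The identity~\eqref{eq:four} in the next proof is due to Suk and Zhou~\cite{SZ}.

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
By Lemma~\ref{lem:cut}, the endpoints of all $2n$ curves can be covered by $N=O(t/\delta^2)$ disjoint domains, each meeting at most $\delta n/8$ curves. Orient the curves, and divide each color into at most $N^2$ classes according to the domains containing the two endpoints. Call a blue--green pair \emph{clean} if neither curve meets a domain containing an endpoint of the other. At most $\delta n^2/2$ pairs are not clean.

Fix a blue class $X$ and a green class $Y$. The clean pairs in $X\times Y$ form a product $X'\times Y'$. If it is nonempty, then the domains of $X$ are different from those of $Y$, and hence disjoint from them. Given $\beta,\beta'\in X'$, join their corresponding endpoints inside the domains of $X$ to form a closed curve. Do the same for $\gamma,\gamma'\in Y'$. The added paths create no crossings between the two closed curves, so
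\begin{equation}\label{eq:four}
\cross(\beta,\gamma)+\cross(\beta,\gamma')+\cross(\beta',\gamma)+\cross(\beta',\gamma')\equiv0.
\end{equation}
Fixing $\beta'$ and $\gamma'$, we obtain partitions $X'=X_0\cup X_1$ and $Y'=Y_0\cup Y_1$ such that the parity is constant on each $X_i\times Y_j$.

Let $\theta=\delta/(10N^2)$. Over all $X$ and $Y$, the products with $|X_i|<\theta n$ contain at most $\sum_{X,Y}2\theta n|Y|\le\delta n^2/5$ pairs, and so do those with $|Y_j|<\theta n$. At least $\delta n^2/2$ clean pairs have the desired parity. One of them therefore lies in a product with $|X_i|,|Y_j|\ge\theta n$.
\end{proof}

If the green curves run between two discs, then only the green--green crossings need to be bounded. This variant will be used in Section~\ref{sec:dense}.

\begin{lemma}\label{lem:double}
Let $D_1,D_2$ be disjoint closed discs. Let $\G$ be a $t$-intersecting family of at most $n$ curves, each joining $\partial D_1$ to $\partial D_2$ and otherwise avoiding the discs. Let $\B$ be a family of at most $n$ curves avoiding both discs. If at least $\delta n^2$ blue--green pairs cross an odd number of times, then there is a complete pair with $|\B'|,|\G'|=\Omega(\delta^5n/t^2)$.
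\end{lemma}

\begin{proof}
Fix $\gamma_0\in\G$. Extend each $\gamma\in\G$ to a closed curve $Z_\gamma$, using its own parallel copy of $\gamma_0$ and one chord in each disc. These closed curves have $O(tn^2)$ crossing points, and
\[
\cross(\beta,Z_\gamma)=\cross(\beta,\gamma)+\cross(\beta,\gamma_0)\qquad\text{for all }\beta\in\B.
\]
By Lemma~\ref{lem:cut}, the blue endpoints can be covered by $N=O(t/\delta^2)$ domains, each meeting at most $\delta n/8$ of the curves $Z_\gamma$.

At least $\delta n/2$ blue curves each cross at least $\delta n/2$ green curves an odd number of times. Among them, choose a family $\B'$ of size at least $\delta n/(4N^2)$ whose members start in the same domain, end in the same domain, and have the same parity of $\cross(\beta,\gamma_0)$. Any $\beta,\beta'\in\B'$ can be joined into a closed curve inside these two domains. If $Z_\gamma$ avoids both domains, it follows that $\cross(\beta,Z_\gamma)\equiv\cross(\beta',Z_\gamma)$, and so $\cross(\beta,\gamma)\equiv\cross(\beta',\gamma)$.

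Now fix $\beta\in\B'$, and let $\G'$ consist of those $\gamma$ for which $\cross(\beta,\gamma)$ is odd and $Z_\gamma$ avoids both domains. Then $|\G'|\ge\delta n/4$, and $(\B',\G')$ is complete.
\end{proof}

\section{A tournament on crossing points}\label{sec:tour}

In Sections~\ref{sec:tour}--\ref{sec:dense}, the families $\B$ and $\G$ are each $t$-intersecting. A \emph{grounding} consists of two disjoint closed discs, a blue disc $D_b$ and a green disc $D_g$, together with a \emph{tail} for each curve $\alpha$. The tail is an arc from the boundary of the disc of the same color to a point of $\alpha$, called its \emph{root}. We require the following.
\begin{itemize}
\item The curves and tails meet $D_b\cup D_g$ only at the starting points of their own tails, and these points are distinct.
\item Every tail is disjoint from all curves and tails of the other color.
\end{itemize}
A tail may cross curves and tails of its own color any number of times. It may also be a single point, namely an endpoint of its curve lying on the disc.

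Fix a grounding, and let $A$ be the closed annulus between the discs. For every intersecting pair $(\beta,\gamma)\in\B\times\G$, choose one point $p\in\beta\cap\gamma$ such that the part of $\gamma$ between its root and $p$ contains no other point of $\beta$. We call $p$ a \emph{contact}, and write $\beta_p=\beta$ and $\gamma_p=\gamma$. Let $b_p$ be the path that follows the tail of $\beta_p$ and then $\beta_p$ from its root to $p$. Define $g_p$ in the same way using $\gamma_p$. Thus $b_p\cap g_p=\{p\}$.

Fix an arc $\sigma$ joining the two boundary circles of $A$. Cutting along $\sigma$ turns $A$ into a rectangle with bottom side $\partial D_b$ and top side $\partial D_g$. Order both sides from left to right, and order the curves of each color by the starting points of their tails. We write $[\,\cdot\,]$ for the indicator of a statement. If $\pi$ and $\pi'$ are paths in $A$ from distinct points $u,u'\in\partial D_b$ to distinct points $v,v'\in\partial D_g$, respectively, then
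\begin{equation}\label{eq:annulus}
\cross(\pi,\pi')\equiv[u<u']+[v<v']+\cross(\pi,\sigma)+\cross(\pi',\sigma).
\end{equation}
This is clear when both paths avoid $\sigma$. A closed curve in $A$ crosses all paths between the two boundary circles with the same parity. Rerouting $\pi$ therefore changes $\cross(\pi,\pi')$ and $\cross(\pi,\sigma)$ by the same amount modulo $2$. The same applies to $\pi'$, and \eqref{eq:annulus} follows.

For contacts $p,q$ with $\beta_p\ne\beta_q$, define $T(p,q)\in\{0,1\}$ by
\[
T(p,q)\equiv[\beta_p<\beta_q]+\cross(b_p,b_q),
\]
and write $p\to q$ if $T(p,q)=1$. Exactly one of $p\to q$ and $q\to p$ holds. Orienting the remaining pairs arbitrarily gives a tournament on the contacts. The two \emph{sides} of a contact are its in-neighborhood and its out-neighborhood.

A set $Q$ of four contacts is \emph{good} if its eight curves are distinct and
\begin{enumerate}
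\item[(G1)] $\cross(g_p,b_q)$ is even for all distinct $p,q\in Q$;
\item[(G2)] each $p\in Q$ can be joined to $\partial D_g$ by a path in $A$ that meets $\bigcup_{q\in Q}b_q$ only at $p$.
\end{enumerate}
The first condition lets us compute the tournament from the green curves, and the second gives a form of transitivity. Put $w(p)=\cross(b_p,\sigma)+\cross(g_p,\sigma)$.

\begin{lemma}\label{lem:good}
Let $Q=\{o,p,q,r\}$ be good.
\begin{enumerate}
\item We have $T(p,q)\equiv[\gamma_p<\gamma_q]+\cross(g_p,g_q)+w(p)+w(q)$.
\item If $p,q,r$ lie on the same side of $o$ and $p\to q\to r$, then $p\to r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, apply \eqref{eq:annulus} to the paths $b_p\cup g_p$ and $b_q\cup g_q$, and use (G1).

For the second, let $a_x$, for $x\in Q$, be the paths given by (G2). We may take them to be pairwise disjoint: draw them one at a time, and when a new path is about to hit an earlier one, let it run alongside that path to $\partial D_g$. Let $v_x$ be the end of $a_x$ on $\partial D_g$, and put $w'(x)=\cross(b_x\cup a_x,\sigma)$. By \eqref{eq:annulus},
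\[
T(x,y)\equiv[v_x<v_y]+w'(x)+w'(y)\qquad\text{for distinct }x,y\in Q.
\]
For distinct $x,y\in\{p,q,r\}$ we have $T(o,x)=T(o,y)$, and hence
\[
T(x,y)\equiv[v_x<v_y]+[v_o<v_x]+[v_o<v_y].
\]
The right-hand side is odd exactly when $v_x$ comes before $v_y$ as we go around $\partial D_g$ to the right, starting from $v_o$. This is a linear order on $\{p,q,r\}$.
\end{proof}

The next lemma is the key to both Theorem~\ref{thm:sparse} and Theorem~\ref{thm:dense}. For sets of contacts $I$ and $J$, we write $I\to q\to J$ if $x\to q\to y$ for all $x\in I$ and $y\in J$.

\begin{lemma}\label{lem:key}
Let $I_1,\dots,I_k$ be sets of contacts, and for $i<j$ let $q_{ij}=q_{ji}$ be a contact with $I_i\to q_{ij}\to I_j$. Suppose that all these sets and contacts lie on the same side of a contact $o$. Let $\alpha,\alpha'$ be two curves of the same color, and for each $i$ let $x_i\in I_i$ lie on $\alpha$ and $y_i\in I_i$ lie on $\alpha'$. If $\{o,q_{ij},x_i,y_j\}$ is good for all $i\ne j$, then $k\le4t+4$.
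\end{lemma}

\begin{proof}
By the second part of Lemma~\ref{lem:good},
\begin{equation}\label{eq:triangular}
T(x_i,y_j)=[i<j]\qquad\text{for all }i\ne j.
\end{equation}
Let $\tau$ be the tail of $\alpha'$. Give $x_i$ a label consisting of the component of $\alpha\setminus\alpha'$ that contains it, together with one bit. The bit is the parity of $\cross(b_{x_i},\tau)$ if $\alpha$ is blue, and the parity of $\cross(g_{x_i},\tau)+w(x_i)$ if $\alpha$ is green. There are at most $2(t+1)$ labels. If $k>4t+4$, then there are $i<j<l$ such that $x_i$ and $x_l$ have the same label.

Suppose that $\alpha$ is blue. The paths $b_{x_i}$ and $b_{x_l}$ differ by the part of $\alpha$ between $x_i$ and $x_l$, which misses $\alpha'$. They also cross $\tau$ with the same parity. Since $b_{y_j}$ consists of $\tau$ and a part of $\alpha'$, we get $T(x_i,y_j)=T(x_l,y_j)$. If $\alpha$ is green, the same reasoning gives
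\[
\cross(g_{x_i},g_{y_j})+w(x_i)\equiv\cross(g_{x_l},g_{y_j})+w(x_l),
\]
and the first part of Lemma~\ref{lem:good} again yields $T(x_i,y_j)=T(x_l,y_j)$. In both cases this contradicts~\eqref{eq:triangular}.
\end{proof}

Finally, call a vertex of an $m$-vertex tournament \emph{balanced} if its in-degree and out-degree are both at least $m/8$. Any $h$ vertices include one of out-degree at least $(h-1)/2$, so at most $m/4+1$ vertices have out-degree less than $m/8$. The same holds for in-degrees. Hence, for $m\ge12$, at least $m/3$ vertices are balanced.

\section{Families with few intersecting pairs}\label{sec:sparse}

In this section we prove Theorem~\ref{thm:sparse}. Let $|\B|=|\G|=n$ and $d=2^{1-C_1t}n$, where $C_1$ is a large constant. Delete every curve that meets more than $d$ curves of the other color. At least $n/2$ curves of each color remain.

To find a grounding, we use the following theorem.

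\begin{theorem}[Chudnovsky--Scott--Seymour--Spirkl~\cite{CSSS}]\label{thm:CSSS}
For every graph $H$ there is $c_0>0$ with the following property. A graph on $m\ge2$ vertices with no induced subdivision of $H$ has either a vertex of degree at least $c_0m$, or two disjoint sets of at least $c_0m$ vertices with no edge between them.
\end{theorem}

Let $H$ be $K_5$ with each edge subdivided once. Intersection graphs of arcwise connected sets in the plane contain no induced subdivision of $H$, so the theorem applies to them with an absolute constant $c_0<1$.

\begin{lemma}\label{lem:groundsparse}
Either there is an anticomplete pair with $\Omega(n)$ curves of each color, or there are subfamilies with $\Omega(n/t)$ curves of each color that admit a grounding.
\end{lemma}

\begin{proof}
Take a maximal matching of intersecting blue--green pairs, and let $m$ be its size. If $m<n/4$, then the unmatched curves form the required anticomplete pair. Otherwise, apply Theorem~\ref{thm:CSSS} to the intersection graph of the $m$ sets $\beta\cup\gamma$ given by the matching. In the second outcome, take the blue curves from one of the two sets and the green curves from the other. In the first outcome, some curve meets at least $c_0m/2-d\ge c_1n$ other curves of its own color, where $c_1=c_0/10$. By symmetry, suppose that it is a green curve $\gamma_0$.

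Let $\G_1$ be the family of green curves crossing $\gamma_0$, and let $\B_1$ be the family of blue curves missing $\gamma_0$. Then $|\B_1|\ge n/4$. Draw $n$ parallel copies of $\gamma_0$. Apply Lemma~\ref{lem:cut} to $\G_1$ together with these copies, letting $P$ contain one endpoint of each curve in $\B_1$. We obtain a domain $U$ that meets at most $c_1n/2$ of these curves and copies, and contains the chosen endpoints of a family $\B_2\subseteq\B_1$ of size $\Omega(n/t)$. Let $\G_2$ consist of the curves of $\G_1$ missing $U$. Then $|\G_2|\ge c_1n/2$, and some copy $h$ of $\gamma_0$ also misses $U$.

Choose a small disc $D_b\subset U$ avoiding all curves, and draw tails for $\B_2$ inside $U$. A thin connected neighborhood $V$ of $h$ misses $D_b$, these tails, and the curves of $\B_2$, and it meets every curve of $\G_2$. Choose a small disc $D_g\subset V$ avoiding all curves, and draw tails for $\G_2$ inside $V$. This is a grounding of $(\B_2,\G_2)$.
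\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By Lemma~\ref{lem:groundsparse}, we may pass to grounded subfamilies of size $\Omega(n/t)$. Let $M$ be their set of contacts. If at least half of the curves of one color carry no contact, we are done. Otherwise, let $\B'$ and $\G'$ consist of the curves that carry a contact. We will shrink these two families in rounds, and we call their members \emph{current}.

Put $k=4t+5$. There will be at most $8k$ rounds, each keeping at least a $1/20$ fraction of each family. Thus we will always have $|\B'|,|\G'|\ge\rho n$, where $\rho=\Omega(20^{-8k}/t)=2^{-O(t)}$. Choose $C_1$ so large that
\begin{equation}\label{eq:room}
\rho n\ge1000kd.
\end{equation}

Call two contacts $p,q$ \emph{independent} if $\beta_p\cap\gamma_q=\beta_q\cap\gamma_p=\emptyset$. Four pairwise independent contacts form a good set. Indeed, their curves are distinct, $g_p\cap b_q=\emptyset$ for $p\ne q$, and $g_p$ itself serves as the path in (G2).

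We maintain a rooted binary tree whose nodes are subsets of $M$, starting with the single node $M$. Each internal node $I$ has a \emph{pivot} $q\in I$, and its left and right children are
\begin{equation}\label{eq:children}
\begin{aligned}
I^-&=\{p\in I: p\text{ is independent of }q\text{ and }p\to q\},\\
I^+&=\{p\in I: p\text{ is independent of }q\text{ and }q\to p\}.
\end{aligned}
\end{equation}
These sets do not change when curves are deleted later. A leaf is \emph{active} if it contains a contact whose two curves are both current. It is \emph{full} in a color if every current curve of that color carries a contact of the leaf. Deleting curves never makes a leaf active and never destroys fullness. We maintain two conditions, both true at the start.
\begin{enumerate}
\item[(a)] Every contact whose two curves are current belongs to a leaf.
\item[(b)] Every active leaf is full in both colors.
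\end{enumerate}
If there is no active leaf, then $(\B',\G')$ is anticomplete by (a), and we stop. Let $F$ be the number of leaves full in blue plus the number of leaves full in green. Initially $F=2$.

To perform a round, take an active leaf $I$ and put $m=|\B'|$. By (b), we can select a contact of $I$ on each current blue curve. The green curve through a selected contact meets at most $d$ blue curves, so at most $2md$ ordered pairs of selected contacts fail to be independent. At least $m/3$ vertices are balanced in the tournament on the selected contacts. One of these, say $q$, is therefore independent of all but at most $6d$ selected contacts. Define $I^-$ and $I^+$ by~\eqref{eq:children}. Each contains at least $m/8-6d$ selected contacts.

Delete the at most $d$ blue curves meeting $\gamma_q$ and the at most $d$ green curves meeting $\beta_q$. Now every contact of $I$ with two current curves lies in $I^-\cup I^+$. Define the \emph{type} of a current curve to be the set of signs $s\in\{-,+\}$ such that the curve carries a contact of $I^s$. By \eqref{eq:room}, each sign belongs to the types of at least $m/8-7d\ge m/10$ blue curves.

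Keep only the green curves of the most common green type $S_g$. Choose a sign $s$ with $S_g\ne\{s\}$. Among the two blue types containing $s$, let $S_b$ be the more common, and keep only the blue curves of that type. The round has kept at least a $1/20$ fraction of each color. There are two cases.

\medskip
\noindent\emph{Case 1.} Suppose that $S_b\cap S_g=\emptyset$. Then $I$ is no longer active. We leave the tree unchanged, and $F$ does not decrease.

\medskip
\noindent\emph{Case 2.} Suppose that $S_b\cap S_g\ne\emptyset$. By the choice of $s$, the two types are not the same singleton, so $|S_b|+|S_g|\ge3$. Attach $I^-$ and $I^+$ to $I$, with pivot $q$. The sign of an active child belongs to both types, so (a) and (b) still hold. The leaf $I$ contributed $2$ to $F$ and its children contribute at least $3$, so $F$ increases.

\begin{claim}
During the first $8k$ rounds we have $F<4k$.
\end{claim}

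\begin{proof}
Otherwise, $2k$ leaves are full in the same color, and $k$ of them descend from the same child of the root. Call these $I_1,\dots,I_k$, from left to right. Let $o$ be the pivot of the root, and let $q_{ij}$ be the pivot of the lowest common ancestor of $I_i$ and $I_j$. All these sets and pivots $q_{ij}$ lie on one side of $o$ and are independent of $o$. For $i<j$ we have $I_i\to q_{ij}\to I_j$, and every contact in $I_i\cup I_j$ is independent of $q_{ij}$.

For each current curve $\alpha$ of the chosen color, fix contacts $x_i(\alpha)\in I_i$ on $\alpha$, for $1\le i\le k$. The curves of the other color through these $k$ contacts together meet at most $kd$ curves of the chosen color. By \eqref{eq:room}, that color has more than $2kd+1$ current curves. Hence there are two of them, $\alpha$ and $\alpha'$, such that $x_i(\alpha)$ and $x_j(\alpha')$ are independent for all $i,j$. Then $\{o,q_{ij},x_i(\alpha),x_j(\alpha')\}$ is good for all $i\ne j$, contrary to Lemma~\ref{lem:key}.
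\end{proof}

By the claim, Case 2 occurs at most $4k-3$ times during the first $8k$ rounds, so the tree has at most $4k-2$ leaves. Each occurrence of Case 1 makes a leaf permanently inactive, so Case 1 occurs at most $4k-2$ times. The process therefore stops before round $8k$. It leaves an anticomplete pair with $|\B'|,|\G'|\ge\rho n\ge2^{-C_1t}n$.
\end{proof}

\section{Families with many intersecting pairs}\label{sec:dense}

We prove Theorem~\ref{thm:dense} in three steps. We ground the curves, show that many quadruples of contacts fail to be good, and turn these failures into a complete pair. Let $|\B|=|\G|=n$, and suppose that at least $\delta n^2$ blue--green pairs intersect.

\begin{lemma}\label{lem:grounddense}
After deleting some curves and replacing each remaining curve by a subarc, there is a grounding in which all tails are single points and there are at least $\delta_1n^2$ contacts, where $\delta_1=\Omega(\delta^{16}/t^5)$.
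\end{lemma}

\begin{proof}
Orient the green curves. Consider the triples $(\beta_0,\beta,\gamma)$ such that the green curve $\gamma$ meets both blue curves $\beta_0$ and $\beta$, and meets $\beta$ first. If $\gamma$ meets $d_\gamma$ blue curves, then by convexity the number of triples is $\sum_\gamma\binom{d_\gamma}2\ge\delta^2n^3/4$. Fix $\beta_0$ that forms such a triple with at least $\delta^2n^2/4$ pairs $(\beta,\gamma)$.

The other blue curves cross $\beta_0$ at most $tn$ times in total. Divide $\beta_0$ into $O(t/\delta^2)$ subarcs, each crossed by at most $\delta^2n/8$ of them. Assign each of our pairs $(\beta,\gamma)$ to the subarc in which $\gamma$ first meets $\beta_0$. For at least $\delta^2n^2/8$ pairs, $\beta$ misses the assigned subarc. Hence some subarc $h$ is assigned $\Omega(\delta^4n^2/t)$ pairs with $\beta\cap h=\emptyset$. Keep only the curves occurring in these pairs, and end each green curve at its first point on $\beta_0$. Now the green curves meet $h$ exactly at their last points, the blue curves miss $h$, and $\Omega(\delta^4n^2/t)$ blue--green pairs still intersect.

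Repeat this step with the colors exchanged. We get a subarc $h'$ of a green curve such that the remaining blue curves meet $h'$ exactly at their last points and the remaining green curves miss it. There are still $\Omega(\delta^{16}n^2/t^5)$ intersecting pairs. Shortening $h'$ slightly if necessary, we have $h\cap h'=\emptyset$. Thicken $h$ and $h'$ to thin discs $D_g$ and $D_b$, and trim the curves at their boundaries.
\end{proof}

Fix this grounding. An ordered quadruple of contacts is \emph{bad} unless it consists of four distinct contacts forming a good set.

\begin{lemma}\label{lem:manybad}
There are at least $\kappa n^8$ bad quadruples, where $\kappa=(\delta_12^{-t})^{C_3}$ and $C_3$ is an absolute constant.
\end{lemma}

\begin{proof}
Suppose not, with $C_3$ large. Some contact $o$ is the first entry of at most $\kappa n^6/\delta_1$ bad quadruples. Discard $o$, and discard every contact $q$ such that more than $\sqrt\kappa\,n^4$ bad quadruples begin with $(o,q)$. There are at most $\sqrt\kappa\,n^2/\delta_1\le\delta_1n^2/4$ such $q$. One side of $o$ therefore contains a set $I$ of at least $\delta_1n^2/4$ remaining contacts.

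We shrink $I$ in rounds. Write $e=|I|$, and let $v$ be the number of curves carrying a contact of $I$. The \emph{density} $e/v^2$ is initially at least $\delta_1/16$, and it never exceeds $1$.

In each round, choose a balanced vertex $q$ of the tournament on $I$ as the pivot, and put
\[
I^-=\{p\in I:p\to q\},\qquad I^+=\{p\in I:q\to p\}.
\]
A curve is \emph{rich} in $I^s$ if it carries at least $e/(400n)$ contacts of $I^s$. It is \emph{split} if it is rich in both sets. For each sign $s$, at most $e/200$ contacts of $I^s$ lie on a curve that is not rich in $I^s$.

\medskip
\noindent\emph{Case 1.} Suppose that at least $e/100$ contacts of $I^-\cup I^+$ lie on split curves. Then, for some color and some sign $s$, at least $e/400$ contacts of $I^s$ lie on split curves of that color. Replace $I$ by this set of contacts, and \emph{store} the opposite set $I^{-s}$ under that color. The density drops by a factor of at most $400$.

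\medskip
\noindent\emph{Case 2.} Otherwise, let $J^s$ consist of the contacts of $I^s$ whose two curves are both rich in $I^s$ and not split. Let $e_s=|J^s|$, and let $v_s$ be the number of curves carrying a contact of $J^s$. No curve carries contacts of both $J^-$ and $J^+$, so $v_-+v_+\le v$. Moreover,
\[
e_-,e_+\ge\frac e8-\frac e{50}\ge0.1e,\qquad e_-+e_+\ge e-1-\frac e{50}\ge0.97e.
\]
Hence $\sqrt{e_-}+\sqrt{e_+}\ge(\sqrt{0.1}+\sqrt{0.87})\sqrt e\ge1.2\sqrt e$, and so $\sqrt{e_s}/v_s\ge1.2\sqrt e/v$ for some $s$. Replace $I$ by this $J^s$. The density grows by a factor of at least $1.44$.

\medskip
Stop when $k=4t+5$ sets have been stored under the same color. Case 1 occurs fewer than $2k$ times. Since the density is at most $1$, Case 2 occurs $O(t+\log(1/\delta_1))$ times. Each round divides $|I|$ by at most $400$. Thus the process stops, and throughout it we have
\[
|I|\ge\rho n^2,\qquad\text{where }\rho=(\delta_12^{-t})^{O(1)}\text{ does not depend on }C_3.
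\]

Let $\mathcal A$ be the family of curves of that color that carry a contact of the final set $I$. A curve carries at most $n$ contacts, so $|\mathcal A|\ge\rho n$. Every member of $\mathcal A$ was split in each of the $k$ rounds in which a set was stored under its color. It therefore carries at least $\rho n/400$ contacts of each of these $k$ sets.

List these sets as $I_1,\dots,I_k$ as follows: first those of the form $I^-$, in the order in which they were stored, and then those of the form $I^+$, in reverse order. Let $q_{ij}$ be the pivot of the round in which the earlier of $I_i,I_j$ was stored. Everything stored later lies on the other side of this pivot, so $I_i\to q_{ij}\to I_j$ for $i<j$.

Choose $\alpha,\alpha'\in\mathcal A$ independently and uniformly at random. For each $i$, independently choose a uniformly random contact $x_i\in I_i$ on $\alpha$ and a uniformly random contact $y_i\in I_i$ on $\alpha'$. The pair $(x_i,y_j)$ takes any given value with probability at most $(400/(\rho^2n^2))^2$. No pivot was among the discarded contacts. Hence the probability that $(o,q_{ij},x_i,y_j)$ is bad for some $i\ne j$ is at most
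\[
k^2\sqrt\kappa\,n^4\left(\frac{400}{\rho^2n^2}\right)^2<1,
\]
provided that $C_3$ is large enough. For some choice, all these quadruples are good, and in particular $\alpha\ne\alpha'$. This contradicts Lemma~\ref{lem:key}.
\end{proof}

\begin{lemma}\label{lem:badcomplete}
If there are at least $\kappa n^8$ bad quadruples, then there is a complete pair with $|\B'|,|\G'|=\Omega(\kappa^5n/t^{12})$.
\end{lemma}

\begin{proof}
A contact is determined by its two curves, so only $O(n^7)$ quadruples use some curve twice. Let $(p_1,\dots,p_4)$ be a bad quadruple with eight distinct curves. Abbreviate $\beta_{p_i},\gamma_{p_i},b_{p_i},g_{p_i}$ to $\beta_i,\gamma_i,b_i,g_i$. Call a point $z\in\beta_j$ \emph{special} if $z=p_j$ or $z$ is a crossing of $\beta_j$ with some $\beta_l$, $l\ne j$. Let $\beta_j[z]$ be the part of $\beta_j$ from its root to $z$.

We claim that $\cross(g_i,\beta_j[z])$ is odd for some $i\ne j$ and some special $z\in\beta_j$. Suppose not. Taking $z=p_j$ gives (G1). Consider the plane graph $K=\partial D_b\cup b_1\cup\dots\cup b_4$, whose vertices are the four roots, the four contacts, and the crossings among the $b_j$. The path $g_i$, stopped just before $p_i$, misses $\partial D_b\cup b_i$ and crosses each other edge of $K$ an even number of times. It therefore crosses every cycle of $K$ an even number of times. Distinct faces of a plane graph are separated by a cycle, so the two ends of this path lie in the same face of $K$. This gives (G2), contrary to the quadruple being bad.

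For each such quadruple, record $i$, $j$, and a description of $z$: either $z=p_j$, or $z$ is the $r$-th crossing with $\beta_l$ along $\beta_j$, for specified $l$ and $r\le t$. There are $O(t)$ possible records. By averaging, we can fix the record and the six curves other than $\beta_j$ and $\gamma_i$ so that $\Omega(\kappa n^2/t)$ choices of $(\beta_j,\gamma_i)$ remain.

Now $W=\beta_i$ is fixed. The arc $\beta_j[z]$ depends only on $\beta_j$. The arc $g_i$ depends only on $\gamma_i$, and it runs from $\partial D_g$ to the first point of $\gamma_i$ on $W$. The crossings with $W$ cut $\beta_j[z]$ into at most $t+1$ pieces, and for each of our pairs one of these pieces crosses $g_i$ an odd number of times. For each $\beta_j$, keep the piece that does so for the most choices of $\gamma_i$, and shorten it slightly so that it misses $W$. This leaves $\Omega(\kappa n^2/t^2)$ pairs crossing an odd number of times.

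Thicken $W$ to a thin disc and trim the green arcs at its boundary. Lemma~\ref{lem:double}, applied to this disc and $D_g$, gives a complete pair of families of $\Omega(\kappa^5n/t^{12})$ arcs. Distinct arcs come from distinct curves, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Lemmas~\ref{lem:grounddense}--\ref{lem:badcomplete} give a complete pair with $\Omega(\kappa^5n/t^{12})$ curves of each color, where $\kappa=(\delta_12^{-t})^{C_3}$ and $\delta_1=\Omega(\delta^{16}/t^5)$. This is at least $(\delta2^{-t})^{C_2}n$ for a suitable absolute constant $C_2$.
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\section{Two constructions}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For the first part, we may assume that $d=\lfloor t/2\rfloor\ge1$. Let $N=d^22^d$. For each $d$-element set $S\subseteq\{1,\dots,N\}$, define a function $f_S$ on $[0,N+1]$ as follows. It equals $1$, except that on $[i-1/3,i+1/3]$, for each $i\in S$, it has a symmetric V-shaped dip down to $-1/2$. The blue curves are the graphs of the functions $f_S$, and the green curves are the graphs of the functions $-f_S$. Shift all curves vertically by distinct tiny amounts.

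Two curves of the same color, indexed by $S$ and $S'$, cross $2|S\setminus S'|$ times. Two curves of different colors cross $2|S\cap S'|$ times. Thus $\B\cup\G$ is $t$-intersecting. A blue curve meets at most a fraction $d^2/N=2^{-d}$ of the green curves, which gives the bound for complete pairs. In an anticomplete pair, the union of the blue index sets is disjoint from the union of the green ones. One of these unions has at most $N/2$ elements, so the fraction of curves used in that color is at most $\binom{N/2}d/\binom Nd\le2^{-d}$.

\medskip
For the second part, let $N\ge2$. For $1\le i<j\le N$ and $f\in\mathbb F_2^N$, let $\beta(i,j,f)$ be the polygonal curve with consecutive vertices
\[
(-i,0),\ \bigl(1,(-1)^{f_1}\bigr),\ \dots,\ \bigl(N,(-1)^{f_N}\bigr),\ (N+1,2),\ (-N-1,2),\ (-j,0).
\]
Let $\gamma(i,j,f)$ be its reflection in the origin. Perturb all vertices slightly to obtain general position. Each curve is simple and consists of three $x$-monotone chains with $O(N)$ edges, so any two curves cross $O(N)$ times. We may assume that $t$ is large, and choose $N=\Theta(t)$ so that the whole family is $t$-intersecting.

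Close up $\beta=\beta(i,j,f)$ by going vertically upward from its endpoints and joining the two rays far above. Close up $\gamma=\gamma(k,l,g)$ in the same way, but downward. The added parts miss each other. The curve $\beta$ crosses the downward rays $f_k+f_l$ times, and $\gamma$ crosses the upward rays $g_i+g_j$ times, modulo $2$. Therefore
\[
\cross(\beta,\gamma)\equiv f_k+f_l+g_i+g_j.
\]

Suppose that this parity is constant on $\B'\times\G'$. Let $e_1,\dots,e_N$ be the standard basis of $\mathbb F_2^N$. Let $a$ be the dimension of the span of the vectors $e_i+e_j$ with $\beta(i,j,f)\in\B'$ for some $f$, and define $a'$ similarly for $\G'$. By symmetry, assume that $a\le a'$. A basis chosen from the blue vectors involves every index that occurs in any of them. So at most $2a$ indices, and at most $2a^2$ pairs $(i,j)$, occur in $\B'$. For each such pair, the curves of $\G'$ impose $a'$ independent linear equations on $f$. Hence
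\[
|\B'|\le2a^22^{N-a'}\le2a^22^{-a}\cdot2^N\le3\cdot2^N=\frac{3|\B|}{\binom N2}=O(t^{-2})|\B|.\qedhere
\]
\end{proof}

\section{Concluding remarks}

For $t\le2$, Corollary~\ref{cor:three} makes the exact number of crossings constant on $\B'\times\G'$. This is impossible for $t\ge3$. In a grid of $n$ horizontal blue segments and $n$ vertical green segments, each crossing can be replaced locally by three crossings. If this is done independently with probability $1/2$, then with high probability every pair on which the number of crossings is constant has a side of size $O(\log n)$.

In Theorem~\ref{thm:main}, it is not enough that one of the two families is $t$-intersecting. If the green curves are tiny disjoint segments, then unrestricted blue curves realize any bipartite intersection graph.

Unlike Theorem~\ref{thm:main}, the parity theorem needs a bound on the crossings between the two colors. Start with $2n$ disjoint segments, and take a simple closed curve that encloses one endpoint of a blue curve $\beta$, one endpoint of a green curve $\gamma$, and no other endpoint. Apply a Dehn twist along it to the blue family only. The blue curves stay pairwise disjoint, and the parity changes only for the pair $(\beta,\gamma)$. Repeating this realizes every parity pattern with two families of pairwise disjoint curves.

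\end{document}
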